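\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Superintegrable systems of arbitrary order separating in polar coordinates: standard potentials and the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the Hamiltonians in the Euclidean plane that separate in polar coordinates and have a further polynomial integral of any order. The radial potential must be $0$, $a/r$ or $br^2$, and the angular potential must admit a ladder operator. Classically this condition is solved in closed form. In quantum mechanics it reduces to the Schlesinger equations, so every superintegrable angular potential has the Painlev\'e property. The \emph{standard} potentials are of Tremblay-Turbiner-Winternitz (TTW) or Post-Winternitz (PW) type in the classical case, and are rational Darboux transforms of these in the quantum case. The confining standard potentials are listed exactly.
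\end{abstract}

\keywords{Superintegrability, separation of variables, Darboux transformation, Painlev\'e property}
\maketitle

\section{INTRODUCTION}

In this paper we determine the classical and quantum Hamiltonians in $E_2$ that separate in polar coordinates and have an additional integral $Y$, polynomial in the momenta, with no bound on its order $N$. Particular attention goes to the \emph{standard} potentials, which Escobar-Ruiz, L\'opez Vieyra, Winternitz and Yurdu\c{s}en\cite{ELWY} studied for $N=4$. For background on superintegrability we refer to the review\cite{MPW}.

After absorbing a factor $2$, the Hamiltonian and the integral responsible for separation are
\begin{equation}\label{H}
H=p_x^2+p_y^2+V,\qquad V=R(r)+\frac{S(\theta)}{r^2},\qquad X=L^2+S(\theta),
\end{equation}
where $L=xp_y-yp_x$. The functions $R$ and $S$ are real and analytic on a sector, where the integrals are also defined. Systems with $R\ne0$ are called confining. The basic angular potential is that of P\"oschl and Teller,
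\begin{equation}\label{PT}
S_k(\theta)=\frac{\mu}{\cos^2\frac k2\theta}+\frac{\nu}{\sin^2\frac k2\theta}
=\frac{c_1\cos k\theta+c_2}{\sin^2k\theta}.
\end{equation}
For rational $k$ it gives the superintegrable TTW potential\cite{TTW} $br^2+S_{2k}/r^2$ and PW potential\cite{PW} $a/r+S_k/r^2$.

The orders $N=3$ and $N=4$ were treated by direct computation\cite{TW,ELW,ELWY}, and potentials involving the sixth Painlev\'e transcendent were found. Escobar-Ruiz, Winternitz and Yurdu\c{s}en\cite{EWY} extrapolated from $N\le5$. They stated that $R$ is always $0$, $a/r$ or $br^2$, and that the classical standard potentials are TTW and PW. They wrote the quantum standard potentials in terms of constants that remain subject to unsolved equations, and they conjectured that the remaining, \emph{exotic}, quantum potentials pass the Painlev\'e test. Classical systems with closed orbits, whose integrals need not be polynomial, form a larger class\cite{OP,GK}.

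For arbitrary $N$ several constructions are known. Integrals can be built from ladder operators\cite{KKM} and from exceptional Jacobi polynomials\cite{PTV}. Recently Marquette and Parr\cite{MP} analysed angular ladder operators of order at most four and obtained Painlev\'e VI systems with integrals of arbitrarily high order; see also Ref.~\onlinecite{MPost}. Darboux transforms of $0$ and of (\ref{PT}) occur as planar locus configurations\cite{BL,CFV,BC}. Berest and Chalykh\cite{BC} constructed their integrals, also with an oscillator term. They take a reflection symmetry as part of the definition, motivated by a theorem of Taniguchi\cite{Tan}.

Here we prove the converse statements, for all $N$. Section~\ref{sec:det} shows that every superintegrable system (\ref{H}) has one of the three radial parts above and comes from a ladder operator. Section~\ref{sec:non} finds all angular parts, proves the Painlev\'e property, and shows that the quantum standard potentials are Darboux transforms of (\ref{PT}). Section~\ref{sec:conf} treats the confining standard potentials. The theorems are collected in Section~\ref{sec:concl}, together with a correction to the Coulomb case of Ref.~\onlinecite{ELWY}.

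We treat both mechanics together. The value $\hbar=0$ means that products commute and that $\hbar\partial_r$, $\hbar\partial_\theta$, $\hbar^{-1}[\cdot,\cdot]$ are replaced by $ip_r$, $iL$ and $i$ times the Poisson bracket. Put $p_x+ip_y=Pe^{i\varphi}$. The leading part of an integral of order $N$ is an integral of free motion, so it has the form\cite{PW15,EWY}
\begin{equation}\label{lead}
y_N=\sum_{d=0}^N\ \sum_{\substack{|m|\le N-d\\ m\equiv N-d\ (2)}}c_{dm}\,L^dP^{N-d}e^{im\varphi}.
\end{equation}
We call $m$ the \emph{harmonic} of a term. The system is \emph{superintegrable} if some integral has $c_{dm}\neq0$ with $m\ne0$. This agrees with the usual definition. Indeed, such a $y_N$ is algebraically independent of $P^2$ and $L^2$. If there is no such integral, the integrals of order $\le N$ span a space of dimension $O(N^2)$, so no three are independent.

Following Refs.~\onlinecite{ELWY,EWY}, the potential is \emph{standard} if some integral has $c_{dm}\ne0$ with $m\neq0$ and $d\le1$. These are the terms that impose a linear equation on $S$.

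\section{DETERMINING EQUATIONS FOR AN $N$TH-ORDER INTEGRAL}\label{sec:det}

\subsection{Commutator $[H,Y]$}

After conjugation by $r^{1/2}$ we have $H=-\hbar^2\partial_r^2+R+(X-\hbar^2/4)/r^2$. Let $\DD$ be the algebra of differential operators in $\theta$. We use the commuting operations
\[
\delta Q=\hbar^{-1}[X,Q],\qquad \Lambda Q=\tfrac12(XQ+QX).
\]
They act on $\DD$ and on the space of integrals. They multiply a term of harmonic $m$ in (\ref{lead}) by $2mL$ and $L^2$, respectively.

Division by $H$ gives every operator a unique expression
\[
Y=\sum_{l\ge0}\big(A_l-\tfrac\hbar2B_l'+\hbar B_l\partial_r\big)H^l,
\]
where $A_l,B_l$ are functions of $r$ with values in $\DD$. Put $A=\sum A_lE^l$ and $B=\sum B_lE^l$. Reducing $[H,Y]$ in the same way, one finds that it vanishes if and only if
\begin{equation}\label{sys}
2A'=qB,\qquad -\tfrac{\hbar^2}{2}B'''+2(W-E)B'+W'B=qA,
\end{equation}
where
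\begin{equation}\label{Wq}
W=R+\frac{\Lambda-\hbar^2/4}{r^2},\qquad q=\frac{\delta}{r^2}.
\end{equation}
In components this is a descending recursion that must terminate:
\begin{equation}\label{rec}
2A_l'=qB_l,\qquad 2B_{l-1}'=-\tfrac{\hbar^2}{2}B_l'''+2WB_l'+W'B_l-qA_l,\qquad B_{-1}=0.
\end{equation}

We also use (\ref{sys}) with arbitrary scalar functions $W,q$. It then says that $A-\frac\hbar2B'+\hbar B\partial$ maps solutions of the Schr\"odinger equation with potential $W-\hbar q/2$ to solutions with potential $W+\hbar q/2$, both at energy $E$.

\begin{lemma}\label{lem:ric}
Let $q\ne0$, and let $(A,B)\ne0$ be a scalar solution of (\ref{sys}), polynomial in $E$, from which all common factors $E-{\rm const}$ have been removed. Then there is a number $E_0$ at which $B\not\equiv0$ and $f=(\frac\hbar2B'-A)/B$ satisfies
\begin{equation}\label{ric}
\hbar f'+f^2=W-\hbar q/2-E_0 .
\end{equation}
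\end{lemma}
\pf By (\ref{sys}), the polynomial
\begin{equation}\label{Pi}
\Pi=A^2-(W-E)B^2+\tfrac{\hbar^2}{2}BB''-\tfrac{\hbar^2}{4}B'^2
\end{equation}
has constant coefficients. Since $B=0$ would force $A=0$, its degree is $\max(2\deg A,2\deg B+1)\geq1$. Let $E_0$ be a root. If $B$ vanished identically at $E_0$, so would $A$. Dividing $\Pi(E_0)=0$ by $B^2$ gives (\ref{ric}). \epf

\begin{lemma}\label{lem:num}
If $H$ is superintegrable, there are complex numbers $\Lambda$ and $\delta\ne0$ for which (\ref{sys}), (\ref{Wq}) has a nonzero scalar solution polynomial in $E$.
\end{lemma}
\pf Let $Y$ have a nonzero harmonic. The recursion expresses $Y$ through the vector $v$ of values of the $A_l,B_l$ at one point. The last equation becomes $M(\Lambda,\delta)v=0$, where $M$ has polynomial entries and rows indexed by $r$. Scalar solutions of the same degree bound exist wherever all maximal minors of $M$ vanish. If this happened only for $\delta=0$, the ideal of these minors would contain a power $\delta^p$, by the Nullstellensatz. Cramer's rule would give $\delta^pv=0$, hence $\delta^pY=0$. The leading part of $Y$ excludes this. \epf

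\subsection{Linear compatibility condition}

Let $y_N+y_{N-1}+\cdots$ be the Weyl symbol of $Y$ in Cartesian coordinates, and let $\TT=p_r\partial_r+Lr^{-2}\partial_\theta+L^2r^{-3}\partial_{p_r}$ generate free motion. For every $\hbar$,
\begin{equation}\label{lcc}
\TT y_N=0,\qquad 2\TT y_{N-2}=\nabla V\cdot\nabla_p\,y_N .
\end{equation}
Put $T'=S$. Direct differentiation shows that for $V=S/r^2$ the second equation has the particular solution
\begin{equation}\label{yS}
y^S=\frac{S}{2L}\,\partial_Ly_N+\frac{T}{2L^2}\,\partial_\theta y_N .
\end{equation}
The linear compatibility condition is the requirement that (\ref{lcc}) have a \emph{polynomial} solution. In the Appendix we combine it with Lemmas \ref{lem:ric} and \ref{lem:num} to prove the following.

\begin{proposition}\label{prop:rad}
If $H$ is superintegrable then, after dropping a constant and moving a multiple of $r^{-2}$ into $S/r^2$,
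\begin{equation}\label{R}
R=0,\qquad R=a/r\qquad\text{or}\qquad R=br^2 .
\end{equation}
\end{proposition}

From now on $R$ is one of (\ref{R}).

\subsection{Ladder operators}

Define
\[
F_0=\delta,\qquad F_j=\delta^2-4j^2\Lambda+\hbar^2j^4\quad(j>0),\qquad \Phi_n=F_nF_{n-2}\cdots,
\]
where the product ends with $F_1$ or $F_0$. For $j>0$, $F_j$ multiplies a term of harmonic $m$ by $4(m^2-j^2)L^2$.

The order $n$ of $Y$ in $\partial_r$ will be called its \emph{radial order}. Its \emph{top coefficient} $Q\in\DD$ is $A_{n/2}$ or $B_{(n-1)/2}$. By (\ref{rec}), $Q$ does not depend on $r$.

\begin{lemma}\label{lem:top}
The top coefficient of an integral of radial order $n$ satisfies $\Phi_nQ=0$. Conversely, let $Q=g(\theta)L^d+\cdots$ have order $d$ and satisfy $\Phi_nQ=0$. Then for $R=0$ there is an integral, homogeneous of degree $-n$ under dilations, with radial order $n$ and leading part $L^dP^ng(\varphi)$.
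\end{lemma}
\pf Put $j=n-2l$. For $R=0$ and $j>0$ the recursion (\ref{rec}) is solved by
\[
B_l=b_l\,r^{1-j},\qquad A_l=-\frac{\delta b_l}{2j}\,r^{-j},\qquad b_{l-1}=-\frac{F_jb_l}{4j(j+1)}.
\]
One starts from $b_{(n-1)/2}=Q$ if $n$ is odd, and from $A_{n/2}=Q$, $b_{n/2-1}=\delta Q/2$ if $n$ is even. So $b_{-1}$ is a nonzero multiple of $\Phi_nQ$. The resulting operator is homogeneous and has order $n+d$, which fixes its leading part up to a constant. This proves the converse.

For an arbitrary integral and any $R$ in (\ref{R}), the $A_l,B_l$ are polynomials in $r^{\pm1}$ and $\log r$. They differ from the expressions above by terms that are less singular at $r=0$. Hence again $b_{-1}=0$. \epf

Write $s^2$ for right multiplication by $X$, and extend the scalars to obtain $\DD[s]=\DD\oplus s\DD$ and $\DD(s)$. The elements of $\DD(s)$ are operators of order $\le1$, rational in $s$, acting on solutions of $X\psi=s^2\psi$. Classically they are functions on the curve $L^2+S=s^2$. Since $\Lambda=s^2+\hbar\delta/2$,
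\begin{equation}\label{fact}
F_j=(\delta-\delta_j)(\delta-\delta_{-j}),\qquad \delta_j=2js+\hbar j^2 .
\end{equation}
A \emph{ladder of step $m$} is a nonzero $C\in\DD(s)$ with $\delta C=\delta_mC$. It shifts $s$ to $s+\hbar m$; this is the relation used in Ref.~\onlinecite{MP}. If $Q\in\DD$ is nonzero and $F_mQ=0$, then $(\delta-\delta_{-m})Q$ is a ladder, because its part odd in $s$ is $2msQ\ne0$.

Put $w=s+\hbar m/2$ and $C=A-\frac\hbar2B'+\hbar B\partial_\theta$. The ladder condition is (\ref{sys}) in the variable $\theta$, with $W-E=S-w^2-\hbar^2m^2/4$ and $q=-2mw$. Writing $A=-mw\beta$, $B=\beta'$ and $z=w^2$, we obtain
\begin{equation}\label{beta}
\hbar^2(\beta''''+m^2\beta'')-4S\beta''-2S'\beta'+4z(\beta''+m^2\beta)=0 .
\end{equation}
Clear denominators and take the even or odd part in $w$, then the real or imaginary part. This shows that a ladder of step $m>0$ exists exactly when (\ref{beta}) has a nonzero real solution $\beta=\sum_{l=0}^n\beta_lz^{n-l}$. Its leading coefficient solves $\beta_0''+m^2\beta_0=0$, so after a rotation and a rescaling
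\begin{equation}\label{beta0}
\beta_0=\cos m\theta .
\end{equation}
The determinant (\ref{Pi}) of this ladder is $m^2z^{2n+1}+\cdots\neq0$. Composition therefore gives ladders for all multiples of $m$.

For the potential (\ref{PT}) a short computation gives, for every $\hbar$,
\begin{equation}\label{PTlad}
F_k\cos k\theta=2k^2c_1 .
\end{equation}
Thus $F_k\,\delta\cos k\theta=0$, and $S_k$ has a ladder of step $k$.

The radial ladders $K_j(s)$ are scalar solutions $(A,B)$ of (\ref{sys}), (\ref{Wq}) with $\delta=\delta_j$ and $\Lambda=s^2+\hbar\delta_j/2$. One checks that
\begin{equation}\label{K}
\begin{aligned}
K_1&=(-a-2w^2/r,\ 2w),& w&=s+\hbar/2,&&\text{for } R=a/r\ \text{(also } a=0),\\
K_2&=(E-2w^2/r^2,\ 2w/r),& w&=s+\hbar,&&\text{for } R=br^2 .
\end{aligned}
\end{equation}
Composition gives $K_j$ for all $j\ge0$, respectively all even $j\geq0$. We put $K_{-j}(s)=K_j(-s)$.

\begin{proposition}\label{prop:lad}
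For each $R$ in (\ref{R}), $H$ is superintegrable if and only if $S$ has a ladder of some positive integer step.
\end{proposition}
\pf Let $Y$ have radial order $n$ and contain the harmonic $\pm m\neq0$. By Lemma~\ref{lem:top}, $F_0F_1\cdots F_n$ lowers the radial order of every integral of radial order $\le n$. So its power $n+1$ annihilates $Y$. The factors other than $F_m$ do not destroy the harmonic $\pm m$. Hence $F_m$ has a kernel in $\DD$, and there is a ladder of step $m$.

The converse is the construction of Ref.~\onlinecite{KKM}. Take a ladder $C\in\DD[s]$ of even step $m$, and write $K_mC=Y_0+sY_1$. Then $Y_0,Y_1$ solve (\ref{sys}) and are not both zero. They are annihilated by $F_m$, so their leading parts contain only the harmonics $\pm m$. \epf

\section{NON CONFINING POTENTIAL $V=S(\theta)/r^2$}\label{sec:non}

By Proposition~\ref{prop:lad}, the superintegrable angular parts are the same for all three radial parts. It is enough to find them for $R=0$.

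\subsection{General form of the angular part $S(\theta)$}

\subsubsection{Case $\hbar=0$}

\begin{proposition}\label{prop:cl}
A classical potential $S\not\equiv0$ has a ladder of step $m$ if and only if, after a rotation, there are constants $z_j\in\CC$ such that locally
\begin{equation}\label{arcsin}
m\theta=\sum_j\phi_j,\qquad \sin^2\phi_j=\frac{z_j}{S(\theta)},
\end{equation}
the sum being finite. If moreover $S$ is meromorphic in $\CC$, its poles lie in $\frac\pi m\ZZ$, and it is a rotated $S_k$ with $m/k\in\ZZ$.
\end{proposition}
\pf On the curve $L^2+S=s^2$ we have $\delta=-2iL\,d/d\theta$. If $S\sin^2\phi$ is constant, then $\delta$ multiplies $s\cos\phi+iL\sin\phi$ by $2s\phi'$. So (\ref{arcsin}) gives the ladder $\prod_j(s\cos\phi_j+iL\sin\phi_j)$.

Conversely, take the ladder $C=s\beta-iL\beta'/m$ with (\ref{beta0}). Put $t=s+L$, so that $s-L=S/t$. Then $C$ is an odd Laurent polynomial in $t$ with extreme terms $(t/2)^{2n+1}e^{im\theta}$ and $(S/2t)^{2n+1}e^{-im\theta}$. Hence
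\[
C=e^{im\theta}\prod_{j=1}^{2n+1}\frac{t^2-t_j^2}{2t},\qquad \prod_j\Big(-\frac{S}{t_j^2}\Big)=e^{2im\theta}.
\]
Define $\phi_j$ by $e^{2i\phi_j}=-S/t_j^2$. Then $C(t)\,C(S/t)=\prod_j(s^2-S\sin^2\phi_j)$. The left side is a constant multiple of (\ref{Pi}), so it does not depend on $\theta$. This gives (\ref{arcsin}).

Now let $S$ be meromorphic. At a pole all $\phi_j$ tend to multiples of $\pi$, so $m\theta\in\pi\ZZ$. Collecting equal $z_j$ in (\ref{arcsin}), we get
\[
m\,d\theta=\Omega:=-\frac{dS}{2S}\sum_{j=1}^dn_j\sqrt{\frac{z_j}{S-z_j}}
\]
with distinct nonzero $z_j$ and nonzero integers $n_j$. Let $\Gamma$ be the compact Riemann surface of these $d$ square roots. No change of signs fixes the sum, so $S$ and $dS/\Omega$ generate the function field of $\Gamma$. We therefore have a holomorphic map $\CC\to\Gamma$ that pulls $\Omega$ back to $m\,d\theta$. It omits the poles of $\Omega$, so by Picard's theorem there are at most two of them.

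The residues of $\Omega$ at the $2^d$ points over $S=0$ are proportional to $\sum\pm n_j$, and at least half of these sums are nonzero. Hence $d=1$, or $d=2$ and $|n_1|=|n_2|$. With $k=m/|n_1|$, relation (\ref{arcsin}) becomes $k(\theta-\theta_0)=\phi_1+\phi_2$, where $z_2=0$ if $d=1$. Solving for $S$ gives (\ref{PT}), rotated by $\theta_0$, with $c_1=\pm2\sqrt{z_1z_2}$ and $c_2=z_1+z_2$. The poles are real, so $\theta_0$ is real. \epf

\subsubsection{Case $\hbar\ne0$}

In quantum statements we set $\hbar=1$ until Section~\ref{sec:concl}. With the Pauli matrices $\sigma_1,\sigma_3$ put $U(s)=is\sigma_3+f\sigma_1$. Fix nonzero numbers $w_1,\dots,w_d$ with distinct squares. Consider the following closed system for $2\times2$ matrices $M_j(\theta)$:
\begin{equation}\label{M}
M_j'=U(w_j+\tfrac m2)M_j-M_jU(w_j-\tfrac m2),\qquad f=\frac1{\sin m\theta}\sum_{j=1}^d\tr(\sigma_1M_j).
\end{equation}
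It comes from a Lax pair of the type known for Painlev\'e VI\cite{Adler,OR}. We shall convert it into the Schlesinger equations
\begin{equation}\label{Schl}
dN_j=\sum_{l\ne j}[N_l,N_j]\,d\log(t_j-t_l)
\end{equation}
by a factorization in the spirit of Harnad's duality\cite{Harnad}. We use the theorem of Miwa and Malgrange\cite{Miwa,Mal}: every local holomorphic solution of (\ref{Schl}), with matrices of any size, extends meromorphically to the universal cover of $\{t_j\neq t_l\text{ for }j\ne l\}$.

\begin{proposition}\label{prop:P}
A quantum potential $S$ has a ladder of step $m$ if and only if, after a rotation, it is locally $f'+f^2$ for a solution of (\ref{M}) with some $d$. In that case, with the normalization (\ref{beta0}):

(i) $S$ extends meromorphically to the universal cover of $\CC\setminus\frac\pi m\ZZ$.

(ii) Every pole of $S$, including any pole in $\frac\pi m\ZZ$, has order at most two.

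(iii) At a pole $p\notin\frac\pi m\ZZ$ the coefficient of $(\theta-p)^{-2}$ is $l(l+1)$ with $l\in\ZZ$, and all solutions of $X\psi=s^2\psi$ are meromorphic there, for every $s$.
\end{proposition}
\pf Choose a nonconstant local solution of $f'+f^2=S$. Put $\chi=(\psi'-f\psi)/(is)$ and $\Psi=(\psi+\chi,\psi-\chi)^{\sf T}$. Then $X\psi=s^2\psi$ becomes $\Psi'=U(s)\Psi$, and a ladder becomes a matrix $\mathcal M(w)$, rational in $w$, with
\begin{equation}\label{Lax}
\mathcal M'=U(w+\tfrac m2)\mathcal M-\mathcal M\,U(w-\tfrac m2).
\end{equation}
For the ladder given by $\beta$, the matrix $(w+\frac m2)\mathcal M$ is a polynomial with leading term $-mw^{2d}e^{im\theta\sigma_3}$, where $d=n+1$. The map $\mathcal M(w)\mapsto\sigma_3\mathcal M(-w)^{\sf T}\sigma_3$ preserves (\ref{Lax}) and this leading term. Average over this map and divide by $-m\prod_j(w^2-w_j^2)$. The result is a solution
\[
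\mathcal M=e^{im\theta\sigma_3}+\sum_{j=1}^{2d}\frac{M_j}{w-w_j},\qquad w_{j+d}=-w_j,\quad M_{j+d}=-\sigma_3M_j^{\sf T}\sigma_3 .
\]
Here $\sum_{j\le2d}M_j=\sigma_1\sum_{j\le d}\tr(\sigma_1M_j)$. For such a matrix, the residues of (\ref{Lax}) and its value at $w=\infty$ are exactly the equations (\ref{M}). This proves the equivalence.

(i) Let $\Psi_j$ be a fundamental matrix for $s=w_j-\frac m2$, $j\le2d$. Stack the $\Psi_j^{-1}$ into a $4d\times2$ matrix with columns $\xi_\pm$. Place the $M_j\Psi_j$ side by side in a $2\times4d$ matrix with rows $\eta_\pm$. Let $D$ be diagonal with entries $w_j-\frac m2$, each taken twice. Then
\[
\xi_\pm'=\mp iD\xi_\pm-f\xi_\mp,\qquad \eta_\pm'=\pm i\eta_\pm(D+m)+f\eta_\mp,\qquad \eta_\pm\xi_\mp=f\sin m\theta .
\]
Put $t_0=0$, $t_\pm=e^{\pm im\theta}$, $N_\pm=-\xi_\pm\eta_\pm/(mt_\pm)$ and $N_0=-D/m-N_+-N_-$. The last display gives
\[
N_\pm'=\mp i[D,N_\pm]\mp\frac{m\,t_\mp}{\sin m\theta}[N_+,N_-],\qquad f^2=\frac{m^2\tr(N_+N_-)}{\sin^2m\theta}.
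\]
The differential equations are the restriction of the completely integrable system (\ref{Schl}) to the curve $(t_0,t_+,t_-)$. So $N_\pm$ and $u=f^2$ are meromorphic on the universal cover of $\{\sin m\theta\ne0\}$.

We have $(S-u)^2=u'^2/(4u)$. Write this for two choices of $f$ with different $u$ and subtract. The result is linear in $S$, so $S$ is meromorphic. Then $f=u'/(2(S-u))$ is meromorphic too.

(ii) Equation (\ref{beta}) is the recursion
\begin{equation}\label{betarec}
4(\beta_{l+1}''+m^2\beta_{l+1})=-\beta_l''''-m^2\beta_l''+4S\beta_l''+2S'\beta_l',\qquad \beta_{n+1}=0 .
\end{equation}
Let $x=\theta-p$, and let $\beta_l'$ have leading power $x^\rho$. Initially $\rho$ is $0$ or $1$. If $S\sim cx^{-\gamma}$ with $\gamma>2$, the right side has leading term proportional to $c(2\rho-\gamma)x^{\rho-\gamma-1}\ne0$. So each step lowers $\rho$ by $\gamma$, and the recursion cannot terminate.

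(iii) Now $\rho=0$ initially and $S=cx^{-2}+\cdots$. The right side of (\ref{betarec}) begins with $(\rho-1)(4c-\rho(\rho-2))x^{\rho-3}$. This must vanish for some $\rho=-2l$, so $c=l(l+1)$. The local monodromy at $p$ is therefore unipotent.

The ratio of the two entries in the lower row of $\Psi_1$ is, up to sign, a ratio of two entries of $N_+$. It is thus meromorphic at $p$, and it is not constant because $f\ne0$. So the monodromy is scalar, hence trivial. Since $w_1$ is arbitrary, this holds for generic $s$, and by continuity for all $s$. \epf

\subsection{Trigonometric quantum potentials}

We now identify the rational solutions by comparing monodromy. The link between monodromy and Darboux transformations goes back to Duistermaat and Gr\"unbaum\cite{DG}; for trivial monodromy the result below is that of Refs.~\onlinecite{BL,CFV}.

Let $S$ be meromorphic in $\CC$ with a ladder of step $m$, and take $\beta$ of least degree. Then $\beta$ is determined by $\beta_0$. So it is single-valued, and it inherits any period $\omega$ of $S$ with $m\omega\in2\pi\ZZ$. At a pole $p$ write $S=(\alpha_p^2-\frac14)(\theta-p)^{-2}+\cdots$, and put
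\[
\kappa_p=2i\cos\pi\alpha_p,\qquad \Sigma=\{p:\kappa_p\ne0\}.
\]
By Proposition~\ref{prop:P}, $\Sigma\subset\frac\pi m\ZZ$.

\begin{lemma}\label{lem:mon}
The traces of the monodromy of $X\psi=s^2\psi$ along loops in $\CC$, or in $\CC/\omega\ZZ$ in the periodic case, depend only on $s$, $\Sigma$ and the $\kappa_p$. Any three consecutive points of $\Sigma$ are equally spaced, and the outer two have the same $\kappa_p$.
\end{lemma}
\pf Each trace is an even entire function of $s$. It has period $m$, because the ladder conjugates the monodromy at $s$ to that at $s+m$ for generic $s$. By Proposition~\ref{prop:P}(iii), the loop may be taken along the real axis, passing above or below each real pole.

Let $s\to+\infty$, and use variation of constants in the basis $e^{\pm is\theta}$. On a bounded interval at distance $\ge\ell/s$ from the poles we have $s^{-1}\int|S|=O(1/\ell)$, so the transfer matrix is $1+O(1/\ell)$. In the variable $x=s(\theta-p)$ the equation converges on $|x|=\ell$ to $-\psi_{xx}+(\alpha_p^2-\frac14)x^{-2}\psi=\psi$. Now let $\ell\to\infty$ and apply the connection formulas for Hankel functions\cite{DLMF}. With $e_p=e^{2isp}$, passing $p$ leftwards above it, or rightwards below it, contributes respectively
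\[
\begin{pmatrix}1&\kappa_p/e_p\\0&1\end{pmatrix}+o(1),\qquad
\begin{pmatrix}1&0\\ \kappa_pe_p&1\end{pmatrix}+o(1).
\]
A translation by $\omega$ contributes $e^{is\omega\sigma_3}$. The explicit matrices here have period $m$ in $s$. Two functions of period $m$ whose difference tends to zero are equal. So the traces computed from these matrices are exact.

Let $p_1<p_2<p_3$ be consecutive in $\Sigma$. Take the loop that goes left above all three points and returns below $p_1$, above $p_2$ and below $p_3$. Its trace is
\[
2+\Big(\frac{\kappa_1}{e_1}+\frac{\kappa_3}{e_3}\Big)(\kappa_1e_1+\kappa_3e_3)
-\kappa_1\kappa_2\kappa_3\Big(\kappa_1\frac{e_3}{e_2}+\kappa_2\frac{e_1e_3}{e_2^2}+\kappa_3\frac{e_1}{e_2}\Big).
\]
The last bracket must be even in $s$. Its three frequencies are strictly decreasing, so the outer terms are exchanged by $s\to-s$. Thus $p_3-p_2=p_2-p_1$ and $\kappa_1=\kappa_3$. \epf

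A \emph{Darboux step} replaces $S$ by $S-2f'$, where $f'+f^2=S-\lambda$ and $\lambda\in\CC$. Intermediate potentials in a chain of such steps may be complex.

\begin{proposition}\label{prop:D}
Let $\omega/\pi$ be rational and let $S$ be a rational function of $\zeta=e^{2\pi i\theta/\omega}$. Then $S$ is superintegrable if and only if, after a rotation, it is obtained from an $\omega$-periodic $S_k$ (possibly zero, $k$ rational) by finitely many Darboux steps with $f$ rational in $\zeta$.
\end{proposition}
\pf Write $X_0=-\partial_\theta^2+S_k$. A chain of steps gives $G=\prod(\partial_\theta-f_j)$ with $XG=GX_0$ and $G^*X=X_0G^*$, where $G^*$ is the formal transpose. If $F_mQ=0$ for $X_0$, then $F_m(GQG^*)=0$ for $X$. With (\ref{PTlad}) this proves sufficiency, as in Ref.~\onlinecite{MP}.

For necessity choose the step $m$ with $m\omega\in2\pi\ZZ$. The minimal $\beta$ is single-valued, periodic and of moderate growth, hence rational in $\zeta$.

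First, $S$ vanishes at $\zeta=\infty$. If $S\sim ce^{i\gamma\theta}$ there with $\gamma>0$, and $\beta_l\sim e^{i\rho\theta}$ with $\rho\ge m$, then the right side of (\ref{betarec}) begins with $-c(4\rho^2+2\gamma\rho)e^{i(\rho+\gamma)\theta}$. The recursion would never terminate. So $S$ tends to a constant $c$. The dominant exponential of $\beta$ then gives $\rho^4-m^2\rho^2+4c\rho^2+4z(m^2-\rho^2)=0$ for all $z$, whence $c=0$. The same holds at $\zeta=0$.

If $\Sigma$ is empty, take $S_k=0$. Otherwise Lemma~\ref{lem:mon} shows that after a rotation $\Sigma=\frac\pi k\ZZ$, with $m/k\in\ZZ$, and that $\kappa_p$ alternates between two values. Choose $S_k$ with the same two values, taking $\mu=\nu$ if they coincide. Then $S_k$ has period $\omega$. By Lemma~\ref{lem:mon}, the monodromy representations of $X_0-s^2$ and $X-s^2$ on the punctured cylinder have the same character.

For generic $s$ the first representation is semisimple. This is clear if $S_k=0$. Otherwise a loop around two neighbouring points of $\Sigma$ has trace $2+\kappa_1^2+\kappa_2^2+2\kappa_1\kappa_2\cos(2\pi s/k)$. In a reducible representation this trace would take one of finitely many values fixed by the local exponents. So the representation is irreducible for generic $s$. In both cases there is a nonzero homomorphism from the first representation to the second.

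This homomorphism is a nonzero single-valued operator of order $\le1$ that maps $\ker(X_0-s^2)$ to $\ker(X-s^2)$. All singular points are regular, so its coefficients are rational in $\zeta$. For generic $s$ they are holomorphic at $\zeta=0,\infty$, where $0$ is the only integer difference of exponents. Their other poles lie at the poles of $S$ and $S_k$, with orders bounded independently of $s$.

We thus have a finite homogeneous linear system, polynomial in $s^2$, with a nonzero solution for infinitely many $s$. It has a nonzero solution polynomial in $s^2$. That is, $XG=GX_0$ for a differential operator $G\ne0$ with coefficients rational in $\zeta$.

Take $G$ of least order. If $S\ne S_k$, apply Lemma~\ref{lem:ric} with $q=S-S_k$ and $E=s^2$. It gives a rational $f$ with $f'+f^2=S_k-E_0$ and $G\,e^{\int f}=0$. So $G=G_1(\partial_\theta-f)$, where $G_1$ has lower order and intertwines the potentials $S_k-2f'$ and $S$. Repeating this argument produces the chain. \epf

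\subsection{Standard potentials}

Let $Y$ be an integral that makes the potential standard. Taking its Hermitian or anti-Hermitian part, we may assume that $y_N$ is real. Subtract a multiple of $H^{N/2}$ if the part of (\ref{lead}) with $d=0$ has harmonic zero only. Then, up to a constant factor, the top coefficient satisfies
\begin{equation}\label{st}
Q=g(\theta)L^d+\cdots,\qquad d\le1,\qquad \Phi_nQ=0 ,
\end{equation}
where $g$ is a nonconstant real trigonometric polynomial with harmonics $\equiv n$ modulo $2$. By Lemma~\ref{lem:top}, condition (\ref{st}) is also sufficient when $R=0$.

\begin{proposition}\label{prop:st}
If (\ref{st}) holds, $S$ is a rational function of $e^{i\theta}$. If $n$ is even, $S$ has period $\pi$.
\end{proposition}
\pf Apply (\ref{lcc}) to the integral for $R=0$ with $y_N=L^dP^ng(\varphi)$. The function $L^{2-d}(y_{N-2}-y^S)$ is a polynomial integral of free motion of degree $n$. Setting $L=0$ in it gives
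\begin{equation}\label{Tg}
Tg'=h\quad(d=0),\qquad (Tg)'=h\quad(d=1),
\end{equation}
where $h$ is a trigonometric polynomial with harmonics $\equiv n$ modulo $2$; compare Ref.~\onlinecite{EWY}. So $S$ is meromorphic, and both claims follow unless $d=1$ and $h$ has a nonzero constant term.

In that case let $p\in\CC$ be a zero of $g$. The leading Laurent coefficient of $S$ at $p+2\pi l$ is then a nonconstant affine function of $l$. Classically this contradicts Proposition~\ref{prop:cl}. In the quantum case these poles are double, so $\alpha^2_{p+2\pi l}$ is affine in $l$. But by Lemma~\ref{lem:mon}, $\cos\pi\alpha_p$ takes at most three values. This leaves only $O(\sqrt l)$ possible values for the first $l$ of these distinct numbers, a contradiction. \epf

Thus a classical standard potential has $S=S_k$ with period $2\pi$. We can then take $k$ to be an integer, and an even integer if the period is $\pi$. (When $c_1=0$, note that $S_k$ also has the form $S_{2k}$.) Conversely, for integer $k$ the operator $Q=\delta\cos k\theta$ satisfies (\ref{st}) with $n=k$, so $S_k/r^2$ is standard. A quantum standard potential is described by Proposition~\ref{prop:D} with $\omega=2\pi$.

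\section{CONFINING POTENTIALS}\label{sec:conf}

\subsection*{Deformed Coulomb Potential}

\begin{proposition}\label{prop:C}
For $a\ne0$, the potential $a/r+S/r^2$ is standard if and only if $S$ is a rotated $S_1$.
\end{proposition}
\pf The potential $a/r+S_1/r^2$ separates also in parabolic coordinates and has a second-order integral with leading part $Lp_y$\cite{Fris}.

For necessity we first decompose an integral $Y$ of radial order $n$. Lemma~\ref{lem:top} applies equally to solutions of (\ref{sys}) with values in $\DD(s)$. By (\ref{fact}), the top coefficient is a sum of ladders of steps $j\equiv n$ modulo $2$, $|j|\le n$. Subtracting the corresponding multiples of $K_jE^{(n-|j|)/2}$ lowers the radial order. By induction,
\begin{equation}\label{dec}
Y=\sum_jK_j\,C_j(E),\qquad C_j\in\DD(s)[E],\quad \delta C_j=\delta_jC_j,\quad |j|+2\deg C_j\le n .
\end{equation}
Now let $Y$ have top coefficient (\ref{st}), and put $\zeta=e^{i\theta}$. We know that $S$ is rational in $\zeta$ and vanishes at $\zeta=0,\infty$.

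\emph{Quantum case.} Near $\zeta=\infty$ the equation $X\psi=s^2\psi$ has a solution $\psi_s=\zeta^s(1+\sum_{l\ge1}v_l(s)\zeta^{-l})$. The recursion for $v_l$ divides by $l(l-2s)$, so $v_l$ is rational with poles only in $\{\frac12,1,\dots,\frac l2\}$.

The coefficients of $C_j$ arise from $S$ by differentiations and quadratures. They are therefore Laurent series in $1/\zeta$, with coefficients polynomial in $\theta$. For generic $s$ this excludes $\psi_{-s-j}$ from $C_j\psi_s$. Hence
\[
Y\psi_s=\sum_jc_j(E,s)K_j(s)\,\psi_{s+j},\qquad Q\psi_s=\sum_jq_j(s)\,\psi_{s+j},
\]
with $c_j,q_j$ rational in $s$. Let $m$ be the largest index with $q_m\ne0$. Then $\zeta^mq_m(L)$ is the dominant term of $Q$ at $\zeta=\infty$. So $q_m$ is a polynomial of degree $\le d$, and $m$ is at least the highest harmonic of $g$.

Solve the first identity for the products $c_jK_j$, $j\ge m$, by comparing powers of $\zeta$ from the top. This uses only $v_l(s)$, and $v_l(s+j)$ with $l\le j-m$. None of these has a pole for $-m<s<0$. Since $a\ne0$, the operator $K_m(s)$ is nonzero for every $s$. So $c_m$ is regular for $-m<s<0$.

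By (\ref{K}), the top coefficient of $K_m$ is $\pm\prod_{l=0}^{m-1}(2s+2l+1)$. Hence $q_m$ has $m$ zeros. This forces $m=d=1$. So $n$ is odd, and after a rotation $g$ is a multiple of $\sin\theta$. By (\ref{Tg}), $T$ has at most simple poles, at $\theta\in\pi\ZZ$. Since $S=T'$ vanishes at $\zeta=0,\infty$, it has the form $S_1$.

\emph{Classical case.} We may assume $S=S_k\ne0$, with a pole at $0$ and with $k$ the least positive integer such that all poles lie in $\frac\pi k\ZZ$. By Proposition~\ref{prop:cl}, all integer steps are multiples of $k$.

Ladders of a given step are proportional over $\CC(s)$. Indeed, if $\delta(A+iBL)=0$, then $A$ and $B^2(s^2-S)$ are independent of $\theta$, which forces $B=0$. So the $C_j$ in (\ref{dec}) are multiples of powers of the ladders appearing in
\[
Z_\pm=\big(\pm2isp_r-2s^2/r-a\big)^k\big(s^2\cos k\theta+\tfrac12c_1\pm isL\sin k\theta\big).
\]
Put $Z=\big(Z_++Z_--(-a)^kc_1\big)/s^2$, with $s^2=X$. This is a polynomial integral with leading part $(2iLP)^k(e^{ik\varphi}+(-1)^ke^{-ik\varphi})$. We have $\delta Z=2k(Z_+-Z_-)/s$, and $Z_+Z_-$ is a polynomial in $H$ and $X$. Therefore (\ref{dec}) becomes
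\[
Y=\sum_{l\ge0}u_lZ^l+\sum_{l\ge1}\tilde u_lZ^{l-1}\delta Z,\qquad u_l,\tilde u_l\in\CC(X)[H].
\]

Let $l$ be the largest index present, and let $\zeta\to\infty$ at fixed $r,p_r,L$. Then $X\to L^2$ and
\[
\zeta^{-lk}Y\to(u_l+2kL\tilde u_l)\,(2iLp_r-2L^2/r-a)^{lk}.
\]
The limit must be polynomial in the momenta. The second factor does not vanish identically for any fixed $L$, so $u_l$ and $\tilde u_l$ are polynomials. Subtracting these terms and repeating, we see that all $u_l,\tilde u_l$ are polynomials.

The monomials $H^jX^{j'}Z^l(\delta Z)^\epsilon$, $\epsilon=0,1$, have linearly independent leading parts. Those with $l+\epsilon>0$ have order at least $2k$ and leading part divisible by $L^k$. So $Y$ can be standard only if $k=1$. \epf

\subsection*{Deformed Harmonic Oscillator Potential}

\begin{proposition}\label{prop:O}
For $b\neq0$, the potential $br^2+S/r^2$ is standard if and only if $S$ is superintegrable and rational in $e^{2i\theta}$.
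\end{proposition}
\pf Suppose an integral has odd radial order $n$. By (\ref{rec}), $B_l$ then grows at $r=\infty$ like a nonzero multiple of $Q\,r^{n-1-2l}$, and the recursion cannot terminate. So $n$ is even, and necessity follows from Proposition~\ref{prop:st}.

For sufficiency we first find a nonconstant trigonometric polynomial $g$ with $\Phi_ng=0$ for some even $n$. Classically $S=S_k$ with $k$ even, and $g=\cos k\theta$ works by (\ref{PTlad}).

In the quantum case take $X_0$ and $G=\prod(\partial_\theta-f_j)$ from the proof of Proposition~\ref{prop:D}, with $\omega=\pi$. It suffices that $G^*gG$ shift the parameter $s$ of eigenfunctions of $X_0$ by finitely many even integers. Indeed, $\Phi_n$ then annihilates $GG^*gGG^*$ for large even $n$. Since $GG^*$ is a nonzero polynomial in $X$, we get $\Phi_ng=0$.

If $S_k=0$, take for $g$ a high power of a trigonometric polynomial in $2\theta$ that vanishes at the poles of the $f_j$. Then $G^*gG$ has coefficients that are trigonometric polynomials in $2\theta$, as required.

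Otherwise $\Sigma=\frac\pi k\ZZ$, with $k$ an integer and $c_1=0$ if $k$ is odd. We claim that each $f_j$ is odd about each $p\in\Sigma$. Suppose the current potential is even about $p$ with $\cos\pi\alpha_p\ne0$. Then $f_j$ has a simple pole with residue $\rho=\frac12\pm\alpha_p\notin\ZZ$. In the Riccati equation its first even coefficient, of degree $2l$, is multiplied by $2l+2\rho\neq0$, so it vanishes. The next potential is again even, with $\alpha_p$ changed by $\pm1$. This proves the claim.

Put $x=\cos k\theta$. Take for $g$ a high power of an even polynomial in $x$ that vanishes at $x=\pm1$ and at the poles of the $f_j$. By the reflection symmetry, $G^*gG=\sum_lu_l(x)(\sin k\theta\,\partial_\theta)^l$ with polynomials $u_l$. Since $[X_0,x]=2k\sin k\theta\,\partial_\theta+k^2x$, this is a noncommutative polynomial in $x$ and $X_0$. By (\ref{PTlad}), $x$ shifts $s$ by $0$ or $\pm k$, and only by $\pm k$ if $c_1=0$. For even $k$ we are done. For odd $k$, the translation $\theta\to\theta+\pi$ fixes $X_0$ and $G^*gG$ and reverses $x$. So only words of even degree in $x$ are needed, and all shifts are again even.

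Lemma~\ref{lem:top} now gives an integral $Y_0$ of $H_0=H-br^2$, homogeneous of degree $-n$, with leading part $P^ng(\varphi)$. We finish with a device familiar from the Calogero model. The operators $H_0$, $r^2$ and the dilation span $sl(2)$. The highest weight vector $Y_0$ is annihilated by $({\rm ad}\,r^2)^{n+1}$ and generates an irreducible module of odd dimension $n+1$. On this module ${\rm ad}(H_0+br^2)$ has a null vector $Y_0+\sum_{l\ge1}c_l({\rm ad}\,r^2)^{2l}Y_0$. This is an integral of $H$ with the same leading part as $Y_0$. \epf

\section{CONCLUSIONS}\label{sec:concl}

Propositions \ref{prop:rad}--\ref{prop:O} give the following theorems. The order of the integral is arbitrary, and potentials are listed up to rotations and additive constants.

\begin{theorem}
In classical mechanics the standard confining potentials are exactly
\[
V=br^2+\frac1{r^2}\Big[\frac{\mu}{\cos^2k\theta}+\frac{\nu}{\sin^2k\theta}\Big],\qquad k=1,2,3,\dots,
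\]
and
\begin{equation}\label{VC}
V=\frac ar+\frac1{r^2}\Big[\frac{\mu}{\cos^2\frac\theta2}+\frac{\nu}{\sin^2\frac\theta2}\Big].
\end{equation}
They have integrals with leading parts ${\rm Re}\,(p_x+ip_y)^{2k}$ and $Lp_y$, respectively. The standard non confining potentials are exactly $S_k/r^2$, $k=1,2,3,\dots$
\end{theorem}

\begin{theorem}
In quantum mechanics every standard potential has radial part (\ref{R}) and angular part
\begin{equation}\label{SD}
S=S_k-2\hbar^2\sum_{j=1}^{l}f_j',\qquad \hbar^2(f_j'+f_j^2)=S_k-2\hbar^2\sum_{j'<j}f_{j'}'-\lambda_j ,
\end{equation}
where $k\geq1$ and $l\ge0$ are integers, the $\lambda_j$ are constants and the $f_j$ are rational in $e^{i\theta}$. Every real potential of this form is superintegrable.

The standard confining potentials are exactly (\ref{VC}) and the real potentials $br^2+S/r^2$ with $S$ as in (\ref{SD}), $k$ even and all $f_j$ rational in $e^{2i\theta}$. The latter have an integral whose leading part has constant coefficients and is not rotationally invariant.
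\end{theorem}

\begin{theorem}
A system (\ref{H}), standard or exotic, is superintegrable if and only if $R$ is one of (\ref{R}) and, for some positive integer $m$, equation (\ref{beta}) has a nonzero solution polynomial in $z$.

In classical mechanics the angular parts are $S=0$ and the real functions defined by a finite relation
\[
m\theta=\sum_j\arcsin\sqrt{z_j/S(\theta)} .
\]

In quantum mechanics they are the real functions $S=\hbar^2(f'+f^2)$ with $f$ given by (\ref{M}). All of them have the Painlev\'e property: outside the fixed points $\theta\in\frac\pi m\ZZ$, their only singularities under analytic continuation are poles.
\end{theorem}

Theorem 3 establishes, as a global statement about the potentials, the Painlev\'e property conjectured in Ref.~\onlinecite{EWY}.

Theorems 1 and 2 disagree with earlier statements on two points. First, Ref.~\onlinecite{ELWY} lists Coulomb systems with a fourth-order integral containing $L(3p_x^2p_y-p_y^3)$, among them the PW potential with $k=3$. The proof of Proposition~\ref{prop:C} shows that such an integral requires $a=0$. For $a\ne0$ and $S_3\neq0$ the lowest order of an additional integral of the classical PW system is six. Second, Ref.~\onlinecite{EWY} counts the TTW and PW potentials as standard for all rational $k$. They are all superintegrable, but only those listed above satisfy the definition.

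Two matters are not settled in closed form. For $R=0$ and $\hbar\neq0$, all real potentials (\ref{SD}) of period $\pi$ are standard, but among the others the standard ones are singled out only by the criterion (\ref{st}). We have also not determined the lowest order of $Y$ for a general chain (\ref{SD}).

\section*{Appendix}

We prove Proposition~\ref{prop:rad}.

\medskip\noindent\emph{Step 1: a linear equation for $R$.}
Replace $Y$ by $XY$, so that (\ref{yS}) is a polynomial. Then $F=y_{N-2}-y^S$ is a polynomial with $2\TT F=R'\partial_{p_r}y_N$. After a reflection if necessary, $y_N$ contains a harmonic $m>0$. Apply twice the polynomial in $\partial_\theta$ that projects expressions (\ref{lead}) of degree $\le N$ onto this harmonic. We get
\[
2\TT F=R'\,\partial_{p_r}y,\qquad y=\phi(L,P^2)\,e^{im\theta}(p_r+iL/r)^m\ne0 ,
\]
and $(\partial_\theta-im)F$ is now an integral of free motion of harmonic $m$. So $\partial_\theta(F/y)$ depends only on $L$ and $P^2$.

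We have $\partial_{p_r}\log y=p_r\phi_1(L,P^2)-imL/(rP^2)$ with $\phi_1$ rational. Hence $J=iP^2(2F/y-R\phi_1)/(mL)$ satisfies $\TT J=R'/r$. It has the form
\[
J=\theta J_0(L,P^2)+J_1(r,L,P^2)+rp_r\,J_2(r,L,P^2),
\]
where the $J_l$ are rational in $L,P^2$ with denominators independent of $r$. Set $P=1$ and $\tau=L^2$, and take the part of $\TT J=R'/r$ that is even in $p_r$ and in $L$. This gives
\begin{equation}\label{Rlin}
R'=(r^2-\tau)\,\partial_rc+rc+\chi(\tau)/r ,
\end{equation}
with $c(r,\tau)$ and $\chi(\tau)$ rational in $\tau$, and with poles independent of $r$.

Expand (\ref{Rlin}) in partial fractions. The polynomial part $\sum c_j\tau^j$ of $c$ obeys $c_{j-1}'=r^2c_j'+rc_j+\chi_j/r$. It contributes to $R$ an element of $\CC[r^2]+\CC[r^2]\log r$. A polar part $\sum_{j=1}^{p}c_j(\tau-\tau_0)^{-j}$, with $c_p\neq0$, contributes $-c_1$, where
\begin{equation}\label{polar}
(r^2-\tau_0)c_j'+rc_j+\chi_j/r=c_{j+1}',\qquad c_{p+1}=0 .
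\end{equation}
For $\tau_0=0$ this contribution is a polynomial in $1/r$.

\medskip\noindent\emph{Step 2: there is no pole $\tau_0\ne0$.}
By (\ref{polar}), $c_p\sqrt{r^2-\tau_0}$ is a nonzero affine function of $\arccos(\sqrt{\tau_0}/r)$. It cannot vanish at both points $\pm\sqrt{\tau_0}$. Continue analytically to one of them, $r_0$, where it does not vanish. Descending in (\ref{polar}), each $c_j$ is a holomorphic function plus a nonzero odd polynomial in $(r^2-\tau_0)^{-1/2}$. So with $x=r-r_0$,
\[
R=(\text{holomorphic})+x^{\gamma}\,(\text{holomorphic and nonzero at }0),\qquad \gamma\in\{-\tfrac12,-\tfrac32,\dots\}.
\]

Take the scalar solution $(A,B)$ of Lemma~\ref{lem:num}; note that $q(r_0)\neq0$. By (\ref{rec}) its coefficients lie in $\CC((x^{1/2}))[\log x]$. The coefficient of the highest power of $\log x$ is again a solution, so we may assume there are no logarithms.

If $\hbar=0$ or $\gamma<-2$, Lemma~\ref{lem:ric} gives $f\in\CC((x^{1/2}))$ such that $f^2$ has order $\gamma$. This is impossible.

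Let $\hbar\neq0$ and $\gamma>-2$. Write (\ref{sys}) as
\[
(\hbar^2\partial^2+4E)B'=4WB'+2W'B-2qA,\qquad 2A'=qB .
\]
Give $x$ weight $1$ and $E$ weight $-2$. Let $B_*$ be the component of $B$ of lowest weight $\varrho$. Apart from the contribution of the $x$-independent part of $A$, the right side has weight $>\varrho-3$. As $q(r_0)\ne0$, it follows that $(\hbar^2\partial^2+4E)B_*'$ is independent of $x$. Descending in powers of $E$, so is $B_*'$. Thus $B_*$ is a multiple of $E^lx^\epsilon$ with $\epsilon=0$ or $1$.

Now consider the lowest non-integer weight in the equation. The term $x^\gamma$ of $W$, acting on $B_*$, produces a nonzero multiple of $(2\epsilon+\gamma)E^lx^{\gamma+\epsilon-1}$. So $B$ has components of non-integer weight. The lowest one, $B_{**}$, is such that $(\hbar^2\partial^2+4E)B_{**}'$ is either zero or this single monomial. But $B_{**}$ contains only non-integer powers of $x$. Its highest and lowest powers of $E$ therefore produce two different powers of $E$ in $(\hbar^2\partial^2+4E)B_{**}'$. This is a contradiction.

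\medskip\noindent\emph{Step 3: the remaining terms.}
We now have $R\in\CC[1/r]+\CC[r^2]+\CC[r^2]\log r$. Lemma~\ref{lem:ric} gives $f\in\CC(r,\log r)$ satisfying (\ref{ric}). The degree of $\hbar f'+f^2$ in $\log r$ is even or nonpositive, so $R$ has no logarithmic term. As in Step 2, we may then take the $A_l,B_l$ to be Laurent polynomials.

By (\ref{rec}), the highest nonzero coefficient of $B$ is $B_{l_0}=c+c'/r$. Its leading power $r^\rho$, at either end, has $\rho=0$ or $-1$. Suppose $R$ has leading power $r^\gamma$, with $\gamma<-2$ at $r=0$ or with $\gamma\ge2$ at $r=\infty$. The dominant term in (\ref{rec}) is then $2RB_l'+R'B_l\propto(2\rho+\gamma)r^{\rho+\gamma-1}$. Once $2\rho+\gamma\neq0$, every step changes $\rho$ by $\gamma$ and the recursion does not terminate. The only exception is $\gamma=2$ with all $B_l=O(1/r)$ at infinity. Hence $R=br^2+a/r$, up to a constant and a multiple of $r^{-2}$.

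Finally let $b\neq0$. We can normalize $A_{l_0+1}=1$, so that $B_{l_0}=\delta/(2r)$ and $A_{l_0}={\rm const}-\delta^2/(8r^2)$. The $r^{-3}$ terms of (\ref{rec}) show that $B_{l_0-1}$ contains $\frac38a\delta\,r^{-2}$. If $a\neq0$, then $l_0\geq1$, and the right side of the next equation contains $-\frac34ab\,\delta\,r^{-1}$. The derivative of a Laurent polynomial has no such term. Since $\delta\neq0$, we conclude that $ab=0$. \epf

\begin{thebibliography}{99}
\bibitem{ELWY} A.~M. Escobar-Ruiz, J.~C. L\'opez Vieyra, P. Winternitz and \.I. Yurdu\c{s}en, Fourth-order superintegrable systems separating in polar coordinates. II. Standard potentials, arXiv:1804.05751.
\bibitem{MPW} W. Miller Jr., S. Post and P. Winternitz, Classical and quantum superintegrability with applications, arXiv:1309.2694.
\bibitem{TTW} F. Tremblay, A.~V. Turbiner and P. Winternitz, J. Phys. A \textbf{42}, 242001 (2009).
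\bibitem{PW} S. Post and P. Winternitz, J. Phys. A \textbf{43}, 222001 (2010).
\bibitem{TW} F. Tremblay and P. Winternitz, Third order superintegrable systems separating in polar coordinates, arXiv:1002.1989.
\bibitem{ELW} A.~M. Escobar-Ruiz, J.~C. L\'opez Vieyra and P. Winternitz, Fourth order superintegrable systems separating in polar coordinates. I. Exotic potentials, arXiv:1706.08655.
\bibitem{EWY} A.~M. Escobar-Ruiz, P. Winternitz and \.I. Yurdu\c{s}en, General $N$th-order superintegrable systems separating in polar coordinates, arXiv:1806.06849.
\bibitem{OP} E. Onofri and M. Pauri, J. Math. Phys. \textbf{19}, 1850 (1978).
\bibitem{GK} C. Gonera and M. Kaszubska, Superintegrable systems on spaces of constant curvature, arXiv:1311.0729; C. Gonera and J. Gonera, New superintegrable models on spaces of constant curvature, arXiv:1907.11578.
\bibitem{KKM} E.~G. Kalnins, J.~M. Kress and W. Miller Jr., SIGMA \textbf{7}, 031 (2011).
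\bibitem{PTV} S. Post, S. Tsujimoto and L. Vinet, J. Phys. A \textbf{45}, 405202 (2012).
\bibitem{MP} I. Marquette and A.~J.~L. Parr, Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI, arXiv:2611.17117.
\bibitem{MPost} I. Marquette and S. Post, Painlev\'e VI superintegrability and Heun--Racah algebras, arXiv:2611.00322.
\bibitem{BL} Yu. Berest and I. Lutsenko, Commun. Math. Phys. \textbf{190}, 113 (1997).
\bibitem{CFV} O.~A. Chalykh, M.~V. Feigin and A.~P. Veselov, Commun. Math. Phys. \textbf{206}, 533 (1999).
\bibitem{BC} Yu. Berest and O. Chalykh, Deformed Calogero--Moser operators and ideals of rational Cherednik algebras, arXiv:2002.08691.
\bibitem{Tan} K. Taniguchi, On the symmetry of commuting differential operators with singularities along hyperplanes, Int. Math. Res. Not. \textbf{2004}, 1845.
\bibitem{PW15} S. Post and P. Winternitz, J. Phys. A \textbf{48}, 405201 (2015).
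\bibitem{Adler} V.~E. Adler, Nonlinear chains and Painlev\'e equations, Physica D \textbf{73}, 335 (1994).
\bibitem{OR} C.~M. Ormerod and E.~M. Rains, A symmetric difference-differential Lax pair for Painlev\'e VI, arXiv:1603.04393.
\bibitem{Harnad} J. Harnad, Commun. Math. Phys. \textbf{166}, 337 (1994).
\bibitem{Miwa} T. Miwa, Publ. RIMS Kyoto Univ. \textbf{17}, 703 (1981).
\bibitem{Mal} B. Malgrange, Sur les d\'eformations isomonodromiques. I, in \emph{Math\'ematique et Physique}, Progr. Math. \textbf{37} (Birkh\"auser, 1983), p.~401.
\bibitem{DG} J.~J. Duistermaat and F.~A. Gr\"unbaum, Commun. Math. Phys. \textbf{103}, 177 (1986).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sections 10.11 and 10.17.
\bibitem{Fris} J. Fri\v{s}, V. Mandrosov, Ya.~A. Smorodinsky, M. Uhl\'{\i}\v{r} and P. Winternitz, Phys. Lett. \textbf{16}, 354 (1965).
\end{thebibliography}

\end{document}
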